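\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{qAlph}{Question}
\renewcommand{\theqAlph}{\Alph{qAlph}}
\newtheorem{thmAlph}[qAlph]{Theorem}
\newtheorem{conjAlph}[qAlph]{Conjecture}

\newcommand{\GZip}{\mathop{\text{$G$-{\tt Zip}}}\nolimits}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Ycal}{\mathcal Y}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\Lscr}{\mathscr L}
\newcommand{\Vscr}{\mathscr V}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\fp}{\mathbf F_p}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\title[A short proof of three cases of the cone conjecture]{A short proof of the cone conjecture for $\GZip^\Zcal$-schemes of types $A_1^n$, $C_2$ and split $A_2$}
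\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldring and Koskivirta proved their cone conjecture, on global sections of automorphic bundles over schemes smooth over a stack of $G$-zips, in types $A_1^n$, $C_2$ and split $A_2$. We give a short proof of this theorem, valid for every prime. In the principal case, type $A_1^n$, it is a single induction: divide a section by partial Hasse invariants, then restrict it to the divisor indexed by the largest coordinate of its weight.
\end{abstract}

\maketitle

\section*{Introduction}

This note returns to the first known cases of the cone conjecture of Goldring and Koskivirta \cite{GK18}. The conjecture proposes an answer to the following question.

\begin{qAlph}
Suppose that a scheme $X$ of characteristic $p$ maps smoothly onto a stack of $G$-zips. Which automorphic vector bundles have nonzero sections on $X$?
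\end{qAlph}

The model case is a Hilbert modular variety. There, the weights of nonzero mod $p$ forms span the same cone as the weights of the partial Hasse invariants.

\subsection*{The global sections cone}
Let $k=\overline{\mathbf F}_p$, let $G$ be a connected reductive $\fp$-group, and let $\Zcal$ be the zip datum of a cocharacter $\mu$ of $G_k$. Let $X$ be a nonempty $k$-scheme with a morphism $\zeta:X\to\Xcal:=\GZip^\Zcal$. Each character $\lambda$ of a maximal torus defines a vector bundle $\Vscr(\lambda)$ on $\Xcal$ and on $X$. Write $C_\Xcal$ (resp.\ $C_X$) for the set of $\lambda$ such that $\Vscr(N\lambda)$ has a nonzero section on $\Xcal$ (resp.\ $X$) for some $N\geq1$.

The flag space $Y\to X$ has strata $Y_w$ indexed by the Weyl group $W$, with closures $Y_w^*$ when $\zeta$ is smooth (\S\ref{sec-review}). A reduced scheme is \emph{pseudo-complete} if its global functions are locally constant.

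\begin{conjAlph}[{\cite[Conj.~C]{GK18}}]\label{conj}
One has $C_X=C_\Xcal$ provided that:
\begin{enumerate}[(i)]
\item $\Zcal$ is of connected-Hodge-type;
\item $\zeta$ is smooth, and surjective on each connected component of $X$;
\item every $Y_w^*$ is pseudo-complete.
\end{enumerate}
\end{conjAlph}

Condition (i) implies that $\mu$ is minuscule (\S\ref{sec-zip}). The next statement therefore contains the main theorem of Goldring and Koskivirta \cite[Th.~D]{GK18}.

\begin{thmAlph}\label{th-main}
Let $p$ be any prime, and consider one of the following cases:
\begin{enumerate}[(a)]
\item $G$ has type $A_1^n$ and the parabolic subgroup of $\mu$ is a Borel subgroup;
\item $G$ has type $C_2$ and $\mu$ is minuscule and non-central;
\item $G$ is $\fp$-split of type $A_2$ and $\mu$ is minuscule and non-central.
\end{enumerate}
If $\zeta$ satisfies \textnormal{(ii)} and $Y_w^*$ is pseudo-complete for all $w$ of length one, then $C_X=C_\Xcal$.
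\end{thmAlph}

The proof also gives a result on strata. Let $C_{\Ycal,w}$ be the global sections cone of the stratum closure of $w$ in the stack of zip flags. Let $C'_{Y,w}$ be that of the union of those connected components of $Y_w^*$ which meet the closed stratum $Y_e$.

\begin{thmAlph}\label{th-strata}
Under the hypotheses of \textnormal{Theorem~\ref{th-main}}, one has $C'_{Y,w}=C_{\Ycal,w}$ for all admissible $w$ in case \textnormal{(a)} \textnormal{(\S\ref{sec-result})}. In cases \textnormal{(b)} and \textnormal{(c)}, the same holds for $w=w_0$ and for all $w\leq z$, with $z$ as in \textnormal{\S\ref{sec-flag}}.
\end{thmAlph}

When every component of $Y_w^*$ meets $Y_e$, this is \cite[Ths.~E, 5.1.1]{GK18}. That condition is not stated there, but it is used in the proof of \cite[Prop.~3.2.1]{GK18}, and \S\ref{sec-counter} shows that it cannot simply be omitted for strata. Theorem~\ref{th-main} needs no such condition.

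\subsection*{Earlier work}
The difficulty of Theorem~\ref{th-main} lies in case (a). The proof in \cite[\S4]{GK18} uses an explicit change-of-basis matrix, a notion of admissible pair, an auxiliary vanishing lemma with its own induction, and a case distinction by parity, one branch of which invokes $p>2$. Koskivirta \cite{Kos23} later bounded the cones of all strata, for arbitrary parabolics, by computing their intersection-sum cones in terms of $p$-cones and chain diagrams.

Other proofs depend on the particular scheme $X$. Diamond and Kassaei \cite{DK17,DK25} treat Hilbert modular varieties and their strata, using the $\PP^1$-bundles of Tian and Xiao \cite{TX16}. Koskivirta \cite{Kos24} treats Siegel modular varieties by embedding Hilbert modular varieties in them.

We borrow several ideas from these papers. Removing all partial Hasse invariants from a form goes back to Andreatta and Goren \cite{AG05}. Doing so inductively along strata, down to those of length one, is the strategy of \cite[\S3]{GK18}, formalized in \cite{GK22}; see also \cite[\S7]{DK25}. Carrying a bound for every stratum through the induction is the approach of \cite{Kos23}. Eliminating coordinates by means of invertible sections, as in \S\ref{sec-notation}, is similar to the use of reduced cones in \cite[\S5]{DK25}.

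The new point is the inductive step in \S\ref{sec-proof}. In suitable coordinates one fixed cone serves as the bound for all strata, and it suffices to restrict to one divisor, the one where the weight is largest. No intersection of cones is computed, no matrix is inverted, and parity plays no part. In cases (b) and (c) the argument of \cite[\S5]{GK18} is already short. We follow the same path through the Bruhat graph and derive the numerical data it requires.

No result of \cite{GK18} is used. Beyond the definitions, we rely only on the normality of Schubert varieties and on Chevalley's formula.

\subsection*{Outline}
\S\ref{sec-review} fixes notation and recalls partial Hasse invariants. \S\ref{sec-strategy} reduces the geometry to three rules. Type $A_1^n$ is treated in \S\ref{sec-A1}, and types $A_2$ and $C_2$ in \S\ref{sec-rank2}.

\section{Review of zip data, flag spaces and partial Hasse invariants}\label{sec-review}

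\subsection{Zip data (\cite{PWZ15})}\label{sec-zip}
Let $\varphi:G\to G$ be the Frobenius. The cocharacter $\mu$ determines opposite parabolics $P,P^+$ with common Levi subgroup $L$. Put $Q=\varphi(P^+)$ and $M=\varphi(L)$. The group
\[
E=\{(x,y)\in P\times Q\mid \varphi(\bar x)=\bar y\},
\]
where bars denote Levi components, acts on $G_k$ by $g\mapsto xgy^{-1}$, and $\Xcal=[E\backslash G_k]$.

After conjugating $\mu$, we may fix an $\fp$-Borel pair $(B,T)$ with $B\subset P$ and $T\subset L$. The roots of $B$ are taken to be negative. We write $\ell$, $\leq$, $e$ and $w_0$ for the length, Bruhat order, identity and longest element of $W$. For $w\in W$, let $\Phi_w$ be the set of positive roots $\alpha$ with $\ell(ws_\alpha)=\ell(w)-1$. These $ws_\alpha$ are the \emph{lower neighbors} of $w$. On $\Lambda:=X^*(T)\otimes\QQ$ one has $\chi\circ\varphi=p\sigma\chi$, where $\sigma$ is an automorphism of finite order of the based root datum.

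The datum is of \emph{connected-Hodge-type} if $(G^{\rm ad},\mu^{\rm ad})$ embeds in some $PSp(2g)$ with a minuscule cocharacter. The weights of $\mu$ on $\Lie(G^{\rm ad})$ then lie in $\{0,\pm1\}$, that is, $\mu$ is minuscule. The datum is \emph{proper} if $P\neq G_k$, that is, if $\mu$ is non-central.

\subsection{Flag spaces and automorphic bundles (\cite{GK19})}\label{sec-flag}
Put $E'=E\cap(B\times G)$ and $\Ycal=[E'\backslash G_k]$. The projection $\pi:\Ycal\to\Xcal$ is a $P/B$-bundle, and $Y:=X\times_\Xcal\Ycal$. A character $\lambda\in X^*(T)$ defines a line bundle $\Lscr(\lambda)$ on $\Ycal$, whose sections are the functions with $f(xgy^{-1})=\lambda(x)f(g)$ for $(x,y)\in E'$. Sections of $\Lscr(\lambda)$ or of its pullbacks are said to have \emph{weight} $\lambda$.

The automorphic bundle is $\Vscr(\lambda)=\pi_*\Lscr(\lambda)$. It is zero unless $\lambda$ is dominant for $L$, and $H^0(X,\Vscr(\lambda))=H^0(Y,\Lscr(\lambda))$.

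Let $w_{0,M}$ be the longest element of the Weyl group of $M$, and put $z=w_{0,M}w_0$. Then $zBz^{-1}=(B\cap M)R_u(Q)$, so $E'\subset B\times zBz^{-1}$. Hence $g\mapsto g\dot z$ induces a smooth surjection $\Ycal\to[B\backslash G_k/B]$, where a dot denotes a representative in $N_G(T)$. Let $\Ycal_w$ and $\Ycal_w^*$ be the preimages of $BwB$ and $\overline{BwB}$, and let $Y_w$ and $Y_w^*$ be their preimages in $Y$. Thus $Y_w^*=\bigcup_{v\leq w}Y_v$.

\subsection{Partial Hasse invariants}\label{sec-hasse}
We use two classical facts. First, $\overline{BwB}$ is normal \cite[Th.~3]{RR85}. Second, for $\chi\in X^*(T)$, the function $b\dot wb'\mapsto(w\chi)(b)^{-1}\chi(b')^{-1}$ on $BwB$ has order $\langle\chi,\alpha^\vee\rangle$ along $\overline{Bws_\alpha B}$, for each $\alpha\in\Phi_w$. This is Chevalley's formula \cite{Che94}; see also \cite[Th.~2.2.1]{GK19}.

Let $f_{w,\chi}$ be the composite of this function with $g\mapsto g\dot z$. If $(x,y)\in E'$ and $x$ has torus part $x_0$, then $y$ has torus part $\varphi(x_0)$, so
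\[
f_{w,\chi}(xgy^{-1})=(w\chi)(x_0)^{-1}\,(z\chi)(\varphi(x_0))\,f_{w,\chi}(g).
\]
Thus $f_{w,\chi}$ is a rational section on $\Ycal_w^*$, with weight and divisor
\begin{equation}\label{eq-chev}
h_w(\chi):=p\sigma z\chi-w\chi,\qquad
\Div(f_{w,\chi})=\sum_{\alpha\in\Phi_w}\langle\chi,\alpha^\vee\rangle\,\Ycal^*_{ws_\alpha}.
\end{equation}
The map $h_w:\Lambda\to\Lambda$ is bijective, because $p>1$ and $\Lambda$ has a Euclidean norm invariant under $W$ and $\sigma$.

\begin{definition}
For $w\in W$, put
\begin{align*}
H_w&=\{h_w(\chi)\mid\chi\in\Lambda,\ \langle\chi,\alpha^\vee\rangle\geq0\text{ for all }\alpha\in\Phi_w\},\\
N_w&=\{h_w(\chi)\mid\chi\in\Lambda,\ \langle\chi,\alpha^\vee\rangle=0\text{ for all }\alpha\in\Phi_w\}.
\end{align*}
A weight $h_w(\chi)$ \underline{cuts out} the lower neighbor $ws_\alpha$ of $w$ if $\langle\chi,\alpha^\vee\rangle>0$ and $\langle\chi,\beta^\vee\rangle=0$ for all other $\beta\in\Phi_w$.
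\end{definition}

\section{Strategy of proof}\label{sec-strategy}

From now on, $\zeta$ satisfies (ii) and $Y_w^*$ is pseudo-complete when $\ell(w)=1$. By smoothness, each $Y_w^*$ is normal and locally of finite type over $k$, so its connected components are irreducible and open in it. Again by smoothness, the divisor formula \eqref{eq-chev} holds on $Y_w^*$.

\subsection{Connected components}
Call a component of $Y_w^*$ \emph{stray} if it is disjoint from $Y_e$, and let $Y'_w$ be the union of the other components. Each component of $Y$ is the preimage of a component of $X$, and so surjects onto $\Ycal$. Hence $Y'_{w_0}=Y$.

Let $Z\subset Y$ be the open subscheme obtained by deleting the stray components of all the $Y_v^*$, and put $Z_w=Z\cap Y_w^*$.

\begin{lemma}\label{lem-components}
The scheme $Z_w$ is open and dense in $Y'_w$, and each of its components meets $Z_e$. If $\ell(w)=1$, then $Z_w$ is pseudo-complete.
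\end{lemma}

\begin{proof}
No point of $Y_e$ is deleted, which gives the first assertion. Let $\ell(w)=1$, and suppose that a component $A$ of $Y'_w$ meets a stray component $A'$ of some $Y_v^*$. A common point lies in $Y_w^*\setminus Y_e=Y_w$, so $w\leq v$. Then $A\subset Y_v^*$, and $A\subset A'$ by connectedness. This is impossible because $A$ meets $Y_e$. So $Z_w=Y'_w$, which is open and closed in $Y_w^*$.
\end{proof}

\subsection{Three rules}\label{sec-rules}
Let $K_w$ be the set of $\lambda\in\Lambda$ of which some positive multiple is the weight of a nonzero section on $Z_w$. The subsets $C_{\Ycal,w}$ and $C'_{Y,w}$ of $X^*(T)$ are defined in the same way, with $\Ycal_w^*$ and $Y'_w$ in place of $Z_w$. Then
\begin{equation}\label{eq-sandwich}
H_w\cap X^*(T)\ \subset\ C_{\Ycal,w}\ \subset\ C'_{Y,w}\ \subset\ K_w.
\end{equation}
Indeed, $f_{w,\chi}$ is regular when its divisor is effective, the smooth map $Y'_w\to\Ycal_w^*$ is dominant, and $Z_w$ is dense in $Y'_w$. For $w=w_0$ the two middle terms are $C_\Xcal$ and $C_X$. So our task is to bound $K_w$ from above.

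\begin{proposition}\label{prop-rules}
Let $w\in W$.
\begin{enumerate}[(1)]
\item One has $K_w+N_w=K_w$.
\item If $\ell(w)=1$, then $K_w\subset H_w$.
\item If $\eta_1,\dots,\eta_r$ cut out distinct lower neighbors $w_1,\dots,w_r$ of $w$, then
\[
K_w\ \subset\ \sum_{i=1}^r\QQ_{\geq0}\,\eta_i+\bigcap_{i=1}^rK_{w_i}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Since $Z_w$ is reduced, we may clear denominators by replacing a nonzero section with a power.

(1) By \eqref{eq-chev}, every element of $N_w$ has a positive multiple which is the weight of a nowhere vanishing section on $Z_w$.

(2) Write $w=s_\alpha$, and let $f$ be a section on $Z_w$ of weight $h_w(\chi)$, where $\chi\in X^*(T)$ and $\langle\chi,\alpha^\vee\rangle<0$. The section $f_{w,-\chi}$ is regular and vanishes exactly on the divisor $Z_e$. By Lemma~\ref{lem-components}, the function $f\cdot f_{w,-\chi}$ is locally constant and has a zero on every component. Hence $f=0$.

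(3) After rescaling, $\eta_i$ is the weight of a section $g_i$ with divisor $n_iZ_{w_i}$, where $n_i\geq1$. Let $f$ be a section which is nonzero on a component $A$ of $Z_w$. Since $A$ meets $Z_e$, it contains a component of each $Z_{w_i}$. So the least order of vanishing $m_i$ of $f$ along the components of $Z_{w_i}$ is finite. Passing to a power of $f$, we may assume that $n_i$ divides $m_i$ for all $i$. Then $f/\prod_i g_i^{m_i/n_i}$ is regular by normality. Its restriction to each $Z_{w_i}$ is nonzero, because no two of these divisors share a component.
\end{proof}

We refer to these statements as Rules 1, 2 and 3.

The subspace $\Lambda_0\subset\Lambda$ orthogonal to all coroots is stable under $h_w$, so $\Lambda_0=h_w(\Lambda_0)\subset N_w$. By Rule 1 we may therefore regard $K_w$, $H_w$ and $N_w$ as subsets of $V:=\Lambda/\Lambda_0$, which has the fundamental weights as a basis. In particular, the center of $G$ plays no role.

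\section{Groups of type $A_1^n$}\label{sec-A1}

\subsection{Notation}\label{sec-notation}
Assume that we are in case (a). Let $\alpha_1,\dots,\alpha_n$ be the simple roots and $\varpi_1,\dots,\varpi_n\in V$ the fundamental weights. We identify a subset $S\subset\{1,\dots,n\}$ with $\prod_{i\in S}s_{\alpha_i}\in W$. Its lower neighbors are the sets $S\setminus\{i\}$ for $i\in S$, and $z=w_0$ acts on $V$ by $-1$.

We take coordinates on $V$ in the basis $u_i:=-p\sigma\varpi_i$, and write $V^S$ for the span of the $u_i$ with $i\in S$. Define a permutation $\tau$ by $\sigma\varpi_{\tau i}=\varpi_i$. Then \eqref{eq-chev} reads
\[
h_S(\varpi_i)=
\begin{cases}
\eta_i:=u_i-p^{-1}u_{\tau i}&\text{if }i\in S,\\
\theta_i:=u_i+p^{-1}u_{\tau i}&\text{if }i\notin S.
\end{cases}
\]
So $\eta_i$ cuts out $S\setminus\{i\}$ for $i\in S$, and $N_S$ is spanned by the $\theta_j$ with $j\notin S$.

The cone $H:=H_{w_0}$ is generated by $\eta_1,\dots,\eta_n$, so the sum of the coordinates is nonnegative on $H$. For $d\geq1$ one has
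\begin{equation}\label{eq-telescope}
u_i-p^{-d}u_{\tau^di}=\sum_{r=0}^{d-1}p^{-r}\eta_{\tau^ri}\in H.
\end{equation}
Choosing $d$ with $\tau^d=1$ shows that every $u_i$ lies in $H$. Hence $u_i\pm p^{-d}u_{\tau^di}\in H$ for both signs and all $d\geq1$.

For $i\in S$, let $d_i\geq1$ be least such that $i':=\tau^{d_i}i$ lies in $S$. Modulo $N_S$ we have $u_j\equiv(-p)^{-1}u_{\tau j}$ for $j\notin S$. So $\eta_i$ and $\theta_i$ are congruent modulo $N_S$ to
\[
\eta_i^S:=u_i+(-p)^{-d_i}u_{i'}\qquad\text{and}\qquad\theta_i^S:=u_i-(-p)^{-d_i}u_{i'}
\]
respectively. In summary, for $i\in S$:
\begin{equation}\label{eq-reduced}
\eta_i^S,\ \theta_i^S\in H\cap V^S,\qquad
\eta_i^S\text{ cuts out }S\setminus\{i\},\qquad
\theta_i^S\in N_{S\setminus\{i\}}.
\end{equation}

\subsection{The result}\label{sec-result}

\begin{theorem}\label{th-A1}
For every nonempty $S\subset\{1,\dots,n\}$, one has $K_S\cap V^S\subset H$.
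\end{theorem}

For $S=\{1,\dots,n\}$ this says that $K_{w_0}\subset H_{w_0}$. By \eqref{eq-sandwich}, Theorem~\ref{th-main}(a) follows.

Call $S$ \emph{admissible} if, for each $i\in S$, either $d_i$ is odd or $i'=i$. This restates \cite[Def.~4.2.1(4)]{GK18}. The notion is needed only for case (a) of Theorem~\ref{th-strata}, which follows from \eqref{eq-sandwich} and the next corollary.

\begin{corollary}\label{cor-adm}
If $S$ is admissible, then $K_S\subset H_S$.
\end{corollary}

\subsection{Proof of Theorem~\ref{th-A1}}\label{sec-proof}
We use induction on $|S|$. If $S=\{i\}$, then $u_i$ is a positive multiple of $\eta_i^S$, so it lies in the interior of the half-space $H_S$. Rule 2 gives $K_S\cap V^S\subset\QQ_{\geq0}u_i\subset H$.

Let $|S|\geq2$ and $\lambda\in K_S\cap V^S$. By Rule 3 and \eqref{eq-reduced}, we may subtract from $\lambda$ a nonnegative combination of the $\eta_j^S$ and assume that $\lambda\in K_{S\setminus\{j\}}$ for every $j\in S$. Write $\lambda=\sum_{j\in S}a_ju_j$, and \emph{choose $i\in S$ with $a_i$ largest}.

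The $i$th coordinate of $\theta_i^S$ is positive. So there is a rational number $c$, of the same sign as $a_i$, such that
\[
\lambda':=\lambda-c\,\theta_i^S\ \in\ V^{S\setminus\{i\}}.
\]
Rule 1 gives $\lambda'\in K_{S\setminus\{i\}}$, so $\lambda'\in H$ by induction.

Suppose that $a_i<0$. Then $a_j\leq a_i<0$ for all $j\in S$. For $j\in S\setminus\{i\}$, the $j$th coordinate of $\lambda'$ is $a_j$, unless $j=i'$, in which case it is
\[
a_{i'}\pm p^{-d_i}a_i\ \leq\ a_i+p^{-d_i}|a_i|\ <\ 0.
\]
So the coordinates of $\lambda'$ have negative sum, which contradicts $\lambda'\in H$.

Hence $a_i\geq0$. Then $c\geq0$, and $\lambda=\lambda'+c\,\theta_i^S\in H$. \qed

\subsection{Proof of Corollary~\ref{cor-adm}}
Since $H_\emptyset=V$, we may assume $S\neq\emptyset$. The congruences $u_j\equiv(-p)^{-1}u_{\tau j}$ for $j\notin S$ show that $V=V^S+N_S$. By Rule 1 it is enough to treat $\lambda\in K_S\cap V^S$.

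Theorem~\ref{th-A1} gives $\lambda=\sum_jx_j\eta_j$ with all $x_j\geq0$. The $j$th coordinate of $\lambda$ is $x_j-p^{-1}x_{\tau^{-1}j}$, and it vanishes for $j\notin S$. Hence $x_j=0$ on the cycles of $\tau$ disjoint from $S$, and $x_{\tau^ri}=p^{-r}x_i$ for $i\in S$ and $0\leq r<d_i$. By \eqref{eq-telescope},
\[
\lambda=\sum_{i\in S}x_i\,(u_i-p^{-d_i}u_{i'}).
\]
As $S$ is admissible, each $u_i-p^{-d_i}u_{i'}$ is a positive multiple of $\eta_i^S\in H_S$. \qed

\section{Types $A_2$ and $C_2$, and a counter-example}\label{sec-rank2}

\subsection{The result}

\begin{proposition}\label{prop-rank2}
In cases \textnormal{(b)} and \textnormal{(c)}, one has $K_w\subset H_w$ for all $w\leq z$, and $C_X\subset H_{w_0}$.
\end{proposition}

By \eqref{eq-sandwich}, this gives the remaining cases of Theorems~\ref{th-main} and~\ref{th-strata}.

\subsection{The cones}
In both cases $\sigma$ acts trivially on $V$, and $L$ has a single simple root $\alpha$. In type $C_2$ it is the short one, since $\mu$ is minuscule. Let $\beta$ be the other simple root, and put $s=s_\alpha$ and $t=s_\beta$. Write $\chi\in V$ as $(x,y)$, where $\langle\chi,\alpha^\vee\rangle=x-y$ and $\langle\chi,\beta^\vee\rangle=y$. Then $s(x,y)=(y,x)$, $z=sw_0$, and
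\[
\begin{array}{llll}
A_2:\quad& t(x,y)=(x-y,-y),\quad& z=ts,\quad& z(x,y)=(y-x,-x);\\[2pt]
C_2:& t(x,y)=(x,-y),& z=tst,& z(x,y)=(-y,-x).
\end{array}
\]
The positive coroot of the reflection $sts$ pairs with $\chi$ to give $x$. In type $C_2$, that of $tst$ gives $x+y$.

Substituting in \eqref{eq-chev} yields the two middle columns of the table below, where $[v]$ stands for $\Ycal_v^*$. The last column is the condition that the divisor be effective, written in terms of $(a_1,a_2)=h_w(x,y)$. These cones agree with those of \cite[Figs.~1, 2]{GK18}.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.35}
\setlength{\arraycolsep}{3pt}
$\begin{array}{c|c|l|l|l}
&w&h_w(x,y)&\Div(f_{w,\chi})&H_w\\ \hline
A_2&s&((p-1)y-px,\,-(p+1)x)&(x-y)[e]&(p+1)a_1\leq a_2\\
&t&((p+1)(y-x),\,y-px)&y[e]&(p+1)a_2\leq pa_1\\
&z&(p-1)(y-x,\,-x)&x[s]+(x-y)[t]&a_1\leq0,\ a_2\leq0\\
&w_0&(py-(p-1)x,\,(1-p)x-y)&y[z]+(x-y)[st]&a_2\leq a_1,\ pa_1+a_2\leq0\\ \hline
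C_2&s&-(p+1)(y,\,x)&(x-y)[e]&a_2\leq a_1\\
&t&(-x-py,\,y-px)&y[e]&pa_1\leq a_2\\
&st&-((p-1)y,\,(p+1)x)&y[s]+(x+y)[t]&a_1\leq0,\ a_1+\frac{p-1}{p+1}a_2\leq0\\
&ts&-((p+1)y,\,(p-1)x)&x[s]+(x-y)[t]&a_2\leq0,\ a_2\leq\frac{p-1}{p+1}a_1\\
&z&-(p-1)(y,\,x)&x[st]+y[ts]&a_1\leq0,\ a_2\leq0\\
&w_0&(x-py,\,y-px)&(x-y)[z]+y[sts]&a_2\leq a_1,\ pa_1+a_2\leq0
\end{array}$
\end{center}

\subsection{Proof of Proposition~\ref{prop-rank2}}
We have $H_e=V$, and Rule 2 covers $s$ and $t$. Any other $w\leq z$ has two lower neighbors $w_1,w_2$, whose coefficients in the divisor are linearly independent forms in $(x,y)$. Each is therefore cut out by an element of $H_w$. By Rule 3 and induction on the length, it suffices to check that $H_{w_1}\cap H_{w_2}\subset H_w$.

In type $A_2$, a point of $H_s\cap H_t$ satisfies $(p+1)^2a_1\leq(p+1)a_2\leq pa_1$. This forces $a_1\leq0$ and $a_2\leq0$, so the point lies in $H_z$.

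In type $C_2$, a point of $H_s\cap H_t$ satisfies $pa_1\leq a_2\leq a_1$. This forces $a_2\leq a_1\leq0$, so the point lies in both $H_{st}$ and $H_{ts}$. The inclusion $H_{st}\cap H_{ts}\subset H_z$ is visible in the table.

Now let $\lambda=(a_1,a_2)\in C_X$. It is dominant for $L$, so $a_2\leq a_1$. In both types the weight $(1,-p)$ cuts out the lower neighbor $z$ of $w_0$: take $\chi=(1,1)$ in type $A_2$ and $\chi=(1,0)$ in type $C_2$. Rule 3 gives $\lambda\in\QQ_{\geq0}(1,-p)+H_z$, so $pa_1+a_2\leq0$. Thus $\lambda\in H_{w_0}$. \qed

\subsection{The counter-example}\label{sec-counter}
We end by showing that Theorem~\ref{th-strata} can fail if sections on stray components are allowed, even when all the $Y_w^*$ are pseudo-complete. Nothing above depends on this example.

Let $p=2$, and let $\Xcal_1=[E\backslash SL(2)]$ be the zip stack with $P=B$ lower triangular. The orbit map of $1$ is an isomorphism from $E$ onto the big cell $\{g_{11}\neq0\}$, so the open stratum of $\Xcal_1$ is $\Spec k$. Hence the morphism
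\[
\mathbf A^1\to\Xcal_1,\qquad a\mapsto
\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
is constant away from $0$, and extends to a surjection $\xi:\PP^1\to\Xcal_1$. This map is smooth: since $d\varphi=0$, the algebra $\Lie(E)$ contains $\Lie(B)\times0$, and $\Lie(B)$ is complementary to the upper nilpotent line.

Take $G=SL(2)\times SL(2)$, so that $\Xcal=\Xcal_1\times\Xcal_1$. Let $X$ be the non-separated scheme obtained by gluing two copies of $\PP^1\times\PP^1$ along $(\PP^1\setminus\{0\})^2$. Map the first copy to $\Xcal$ by $\xi\times\xi$, and the second by the product of $\xi$ with the constant map to the open stratum. Then $X=Y$ is connected, $\zeta$ is smooth and surjective, and all strata closures are pseudo-complete.

For the admissible set $S=\{2\}$, the scheme $Y_S^*$ consists of two disjoint copies of $\{0\}\times\PP^1$. On the second copy, the partial Hasse invariant of weight $\eta_2$ is invertible. So $-\eta_2$ is the weight of a nonzero section on $Y_S^*$, whereas $-\eta_2\notin C_{\Ycal,S}$ by \eqref{eq-sandwich} and Rule 2.

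\end{document}
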